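\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\muS}{\mu S}
\newcommand{\ovB}{\overline{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sh}{Sh}
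\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\colim}{colim}

\title{A Short Construction of the Microlocal Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the main result of Tamarkin's paper \cite{Tam}. It says that the sheaf categories of the Darboux balls in a compact symplectic manifold with integral periods can be glued into a dg category over the Novikov ring. The gluing is encoded by an algebra of kernels. This algebra is first built modulo a small power of the Novikov parameter, and the real problem is to lift it to all orders. In \cite{Tam} the lift is an $A_\infty$-algebra with curvature. Our lift has no curvature, and its underlying kernel and product are explicit.

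A construction based on deformation quantization is due to Tsygan \cite{Tsy}. Later sheaf-theoretic constructions over the Novikov ring use a Weinstein structure \cite{IK} or an exact filling of the prequantization bundle \cite{KPS}. We know of no proof of Tamarkin's theorem other than the original one.

\subsection{Ground categories}

Let $k$ be $\bZ$ or $\bQ$. Our categories are $k$-linear presentable stable $\infty$-categories, that is, cocomplete dg categories. Functors preserve colimits unless they are introduced as right adjoints. An \emph{algebra} is a unital $A_\infty$-algebra. A \emph{homotopy algebra} is an associative unital algebra in the homotopy category.

Let $\cT$ be the category of sheaves $Y$ on the line $\bR_t$ for which $Y*k_{[0,\infty)}\to Y$ is an isomorphism. It is symmetric monoidal under convolution, with unit $\one=k_{[0,\infty)}$. Translation by $c$ is denoted by $T_c$, and for $c\geq 0$ there is a natural map $\tau_c:\Id\to T_c$. For a manifold $X$ put $\cT(X)=\Sh(X)\otimes\cT$. This is the category $D_{>0}(X\times\bR)$ of \cite{Tam08}.

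Let $\Lambda=k[q^a\mid a\geq 0]$, graded by $\bR$, and let $\Lambda_a=\Lambda/q^a$. The rule $q^a\Lambda\mapsto T_{-a}\one$ defines a symmetric monoidal functor from graded $\Lambda$-modules to $\cT$. So we can tensor objects of a $\cT$-linear category with such modules. The \emph{classical reduction} of \cite{Tam} is the functor $-\otimes\Lambda_\ve$ for a small $\ve>0$. Since $\colim_cT_c\one=0$, we have $\lim_cT_{-c}Y=0$ for each object $Y$ of a $\cT$-linear category. Hence every object is complete:
\begin{equation}\label{complete}
Y=\lim\nolimits_a\, Y\otimes\Lambda_a .
\end{equation}

Finally, let $\ba=\bigoplus_{a,b\in\bZ}T_a\one[2b]$, an algebra of Laurent polynomials in two variables, and let $\cV$ be the category of $\ba$-modules in $\cT$. Working over $\cV$ is what \cite{Tam} calls $\bZ\times\bZ$-equivariance.

\subsection{The main theorem}

Let $M$ be a compact connected symplectic manifold of dimension $2N>0$ with integral periods. Put $E=\bR^N$ and $G=U(N)\times S^1$. Choose a compatible metric and a prequantization bundle $L$. Let $F\to M$ be the fibre product of $L$ with the bundle of unitary frames. It is a principal $G$-bundle, and each $f\in F$ determines a Darboux ball of a small radius $r$.

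If the balls of $f$ and $f'$ lie in a common Darboux chart, their categories embed into the category of the chart by functors $j_f$ and $j_{f'}$. The \emph{transition kernel} on $F\times E$ is
$$
A_F(f,f')=j_f^R\,j_{f'}\,[\dim F],
$$
where the superscript $R$ denotes a right adjoint. It is zero when the balls are disjoint. Composing transitions and integrating over the middle ball makes it a homotopy algebra. It is the pull-back of a homotopy algebra $A$ whose balls are indexed by $M$ instead of $F$. The precise definitions are in Sections \ref{classical} and \ref{building}.

\begin{Theorem}\label{main}
Let $\ve=\pi r^2$ be small enough, with $1/\ve$ an integer.

1) The homotopy algebra $A\otimes\Lambda_\ve$ comes from an algebra $A_0$, unique up to isomorphism.

2) Let $k=\bQ$. Then the homotopy algebra $A$ comes from an algebra whose classical reduction is $A_0$. Every cyclically invariant trace on $A_0$ lifts to this algebra.

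3) Let $k=\bQ$. Then $A_F$ is an algebra of $\bZ\times\bZ$-equivariant kernels on $F\times E$ which lifts the pull-back of $A_0$. Its modules form a $\cV$-linear category, the microlocal category, whose classical reduction is the category of $A_0$-modules.
\end{Theorem}

The main result of \cite{Tam} is presented there as a construction, and Theorem \ref{main} is our formulation of it. In \cite{Tam} the classical algebra is given by an auxiliary formula, designed to reproduce the algebra of transition kernels in each chart. We take the latter description as the definition. By the uniqueness in 1), no chain-level model has to be specified. As in \cite{Tam}, all compatible metrics can be treated at once (Corollary \ref{metrics}), and the lift is not claimed to be unique.

\subsection{The method}

We take from \cite{Tam} the plan of the construction, the averaging of a kernel over a moving ball, and the idea of killing obstructions by inverting the Chern class $u$ of the circle action. No statement of \cite{Tam} is used. Three observations replace its operadic machinery.

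--- \emph{The classical algebra is separable.} Its higher homotopies therefore exist automatically, and its Hochschild homology is a retract of the trace of a single kernel. The principle that separability removes coherence problems is due to Ramzi \cite{Ram}.

--- \emph{The balls already carry the Hochschild homology.} Suppose the algebra has been lifted to some finite order. The Hochschild homology of the balls, which exists to all orders, maps to that of the algebra, and the map is an isomorphism once $u$ is inverted. A count of dimensions then shows that the obstruction class vanishes in Hochschild cohomology. This is an argument of Bogomolov--Tian--Todorov type; compare \cite{IM,Iw}.

--- \emph{The category of a ball is torsion.} The remaining obstructions, among them the curvature, are killed by a fixed power of $q$. So one can double the order of a lift at the price of a fixed loss, as in Elkik's form of Newton's method \cite{Elk}.

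From the literature we use standard microsupport estimates, the quantization of Hamiltonian isotopies, Chiu's description of the projector of a ball, and general facts on algebras and traces. Each is stated where it is needed.

\subsection{Structure of the paper}

Section \ref{dg} collects the general tools. Sections \ref{ball} and \ref{families} treat one ball and families of balls. The classical algebra is built in Section \ref{classical}. Section \ref{hoch} proves that the obstruction vanishes, and Section \ref{lifting} carries out the lifting.

\section{Sheaves and dg categories}\label{dg}

\subsection{Microsupport}

For $\cF\in\cT(X)$ let $\muS(\cF)\subset T^*X$ be the closure of the set of points $(x,\xi/\tau)$, where $(x,t,\xi,\tau)\in SS(\cF)$ and $\tau>0$. It is empty only for $\cF=0$. We use two results of \cite{GS}; see \cite{RS,KSZ} for the microlocal theory of unbounded complexes. In both, $Y$ is a vector space and $\cF$ is a sheaf on the product of $Y$ with a manifold.

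(M1) Let $\gamma\subset Y$ be a closed convex proper cone. If no covector in $SS(\cF)$ is strictly positive on $\gamma\setminus0$, then $k_\gamma*\cF=0$.

(M2) Let $p$ be the projection along $Y$. Every point of $SS(p_!\cF)$ is a limit of covectors $\zeta_i$ such that $(y_i,\xi_i,\zeta_i)\in SS(\cF)$ for some $(y_i,\xi_i)\in T^*Y$ with $\xi_i\to0$.

\begin{Lemma}\label{constant}
Let $Y$ be a vector space and $\cF\in\cT(Y\times X)$. If $\muS(\cF)\subset T^*_YY\times T^*X$, then $\cF$ is pulled back from $X$.
\end{Lemma}

\begin{proof}
Let $e$ be a basis vector of $Y$. Apply (M1) to the two quadrants spanned by $\pm e$ and the positive $t$-axis. We get $k_{\pm\bR_{\geq0}e}*\cF=0$. Hence $\cF\cong k_{\bR e}*\cF[1]$, which is constant along $e$.
\end{proof}

For an oriented manifold $Y$ and the projection $p$ along $Y$, we write $\int_Y=p_![\dim Y]$. This is the left adjoint of $p^{-1}$. Pull-back along a fibre bundle with contractible fibres is fully faithful. So \emph{a morphism between two objects pulled back along such a bundle is determined by its restriction to a section}. We call this homotopy invariance.

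\subsection{Traces}\label{traces}

Let $\cS$ be a symmetric monoidal category and $\cX$ a dualizable $\cS$-module. An $\cS$-linear endofunctor $K$ of $\cX$ has a trace $\Tr(K)\in\cS$. For a kernel on a manifold, the trace is the compactly supported cohomology of its restriction to the diagonal. Put $\HH(\cX)=\Tr(\Id)$.

Call a linear functor \emph{adjointable} if its right adjoint is linear and preserves colimits. An adjointable functor $f$ induces the map
\begin{equation}\label{HHf}
\HH(f):\ \Tr(\Id)\to\Tr(f^Rf)=\Tr(ff^R)\to\Tr(\Id).
\end{equation}
A local system of dualizable modules on the circle has a monodromy. By \cite[\S2]{HSS}, which extends \cite{TV}, the trace of the monodromy is coherently invariant under rotation of the circle, functorial for adjointable functors, and natural in $\cS$. In particular, the circle acts on $\HH(\cX)$, and (\ref{HHf}) is equivariant.

Let $A$ be an algebra in $\End_\cS(\cX)$ and $\cC$ its category of modules in $\cX$. We always write $C:\cX\to\cC$ for the free module functor and $D$ for the forgetful functor, so that $A=DC$. The category $\cC$ is dualizable, and its endofunctors are the $A$-bimodules. The counit $CD\to\Id$ gives a map
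$$
\lambda:\Tr(A)=\Tr(CD)\to\HH(\cC).
$$
Let $d_0,d_1:\Tr(AA)\to\Tr(A)$ be the two faces of the cyclic bar complex. Thus $d_0$ is the trace of the product, and $d_1$ is $d_0$ preceded by the rotation. A \emph{cyclically invariant trace} on $A$ is an equivariant map from $\HH(\cC)$ to a shift of the unit of $\cS$.

\subsection{Separable algebras}

For symmetric monoidal categories, results of the following kind are in \cite{Ram}.

\begin{Lemma}\label{separable}
Let $(A,\mu,\eta)$ be a homotopy algebra in $\End_\cS(\cX)$. Suppose that, in the homotopy category, $\mu$ has a section $s:A\to AA$ which is a map of bimodules. Then:

1) $A$ comes from an algebra, unique up to isomorphism;

2) for this algebra the counit $CD\to\Id$ has a section;

3) in the homotopy category, $\lambda$ is a split coequalizer of $d_0$ and $d_1$.
\end{Lemma}

\begin{proof}
For a bimodule $Y$ in the homotopy category, consider the Hochschild complex whose $n$-th term is $\pi_*\Hom(A^n,Y)$. It is exact for $n>0$. Indeed, a contracting homotopy sends $f$ to
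$$
A^{n-1}\xrightarrow{\ (s\eta)A^{n-1}\ }A^{n+1}\xrightarrow{\ Af\ }AY\longrightarrow Y .
$$

1) We use the obstruction theory for $A_\infty$-structures \cite{Rob,Mu}. For $n\geq4$, an $A_{n-1}$-structure extends to an $A_n$-structure, after a change of its last operation, if a class in the $n$-th cohomology of the above complex for $Y=A$ vanishes. The obstructions to an isomorphism between two extensions lie in the same groups for $n\geq3$. All these groups are zero. An $A_\infty$-product with a homotopy unit has an essentially unique unital structure \cite[\S5.4.3]{HA}.

2) For a bimodule $Y$, the complex of bimodule maps $A\to Y$ is the totalization of $\Hom(A^\bullet,Y)$. The second page of its spectral sequence is concentrated at $n=0$. So homotopy classes of bimodule maps $A\to Y$ are the same as Hochschild $0$-cocycles. For $Y=AA$, the cocycle $s\eta$ gives a section of $AA\to A$. This is the bimodule map which corresponds to $CD\to\Id$.

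3) The section makes $CDCD\rightrightarrows CD\to\Id$ a split coequalizer. Apply $\Tr$.
\end{proof}

\section{The category of a ball}\label{ball}

\subsection{The projector and its trace}

Let $V=T^*E$, let $B_r\subset V$ be the open ball of radius $r$, and put $\ve=\pi r^2$. Let $j:\cT_r\to\cT(E)$ be the inclusion of the left orthogonal to all objects $\cF$ with $\muS(\cF)\cap B_r=\emptyset$. Put $P=jj^R$.

The object $\ell=\HH(\cT(E))=\one[-N]$ is invertible. Define the normalized trace of a kernel by $\tr(K)=\Tr(K)\otimes\ell^{-1}$. By Verdier duality on $E$, it is left adjoint to the fully faithful functor $Y\mapsto Y\otimes\Id$. Put $W=\tr(P)$. The counit $P\to\Id$ gives a map $\nu:W\to\one$, whose fibre we denote by $W^+$.

The following facts come from Chiu's explicit formula for $P$, which is defined over $\bZ$ \cite{Chiu}. See also \cite{Zh}, and \cite{KSZ,LZ2} for general coefficients.

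(B1) The functor $j$ is adjointable. Objects of $\cT_r$ have $\muS\subset\ovB_r$, and $\muS(P)\subset\ovB_r\times\ovB_r$.

(B2) We have $W\cong\bigoplus_{i\geq0}k_{[i\ve,(i+1)\ve)}[-2Ni]$, and $\nu$ is an isomorphism over $t<\ve$.

Suppose $Y\in\cT$ is constant on each interval $[i\ve,(i+1)\ve)$. Then, in terms of its stalks,
\begin{equation}\label{jump}
\Hom(T_{i\ve}\one,\,Y\otimes\Lambda_\ve)=\Hom(k_{[i\ve,(i+1)\ve)},Y)=\fib(Y_{i\ve}\to Y_{(i-1)\ve}).
\end{equation}

\begin{Lemma}\label{oneball}
1) For $Y\in\cT$, the map $z\mapsto\nu\circ\tr(z)$ is an isomorphism $\Hom(P,P\otimes Y)\to\Hom(W,Y)$. The same holds over $\cV$ and in families.

2) We have $\Hom(P,P)=k$, and $\tau_\ve$ vanishes on $P$.

3) We have $\Hom(\one,W^+\otimes\Lambda_\ve)=0$.
\end{Lemma}

\begin{proof}
Since $P$ is the projector onto a left orthogonal, $\Hom(P,P\otimes Y)=\Hom(P,\Id\otimes Y)$. Now 1) is the adjunction for $\tr$. By 1) and (B2), $\Hom(P,P)=k$ and $\Hom(P,T_\ve P)=k[2N]$, which gives 2). Part 3) follows from (\ref{jump}), as $W^+$ vanishes for $t<\ve$.
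\end{proof}

\subsection{Inverting the Chern class}

The circle acts on $W=\HH(\cT_r)\otimes\ell^{-1}$, and $\nu$ is equivariant. Let $u\in H^2(BS^1)$ be the generator. For $i\geq1$ put
$$
L_i=\fib(W_{i\ve}\to W_{(i-1)\ve})=\fib(W^+_{i\ve}\to W^+_{(i-1)\ve}).
$$
The next lemma is the reason for using $\bQ$. It is a form of the equivariant computations in \cite{Chiu,Zh,LZ2}; we include a proof.

\begin{Lemma}\label{nilpotent}
If $k=\bQ$, then $u^{2N}$ acts by zero on each $L_i$.
\end{Lemma}

\begin{proof}
Work first over $\bZ$. The stalk $W_{i\ve}=\bZ[-2Ni]$ admits only the trivial circle action. So the map $W_{i\ve}\to W_{(i-1)\ve}$ is $b_iu^N$ for an integer $b_i$, and the stalk of $\nu$ at $t=i\ve$ is $\pm b_1\cdots b_iu^{Ni}$. If $b_i\neq0$, then $L_i\otimes\bQ$ is a fibre of $u^N$ and is killed by $u^{2N}$. So it suffices to find a prime $p$ such that $\nu_t\otimes\bF_p$ induces an isomorphism on the Tate cohomology of $C_p\subset S^1$. Take $p>i$, and use coefficients $\bF_p$.

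Let $K$ be $P$ or $\Id$. The action of $C_p$ on $\Tr(K)=\Tr(K^p)$ is the cyclic permutation of the factors \cite{LZ1}. Thus
$$
\Tr(K)_t=\Gamma_c\Big(\big\{(e_m,t_m)_{m\in\bZ/p}\in(E\times\bR)^p\ \big|\ \textstyle\sum t_m=t\big\};\ \bigotimes_m K(e_m,e_{m+1},t_m)\Big).
$$
The open set on which $C_p$ acts freely contributes a finite extension of induced modules, so Tate cohomology sees only the fixed locus. This locus is $E$, and it carries the sheaf $K(e,e,t/p)^{\otimes p}$. The complex $(\Tr(K)_{t/p})^{\otimes p}$ is the compactly supported cohomology of a sheaf on $E^p$, with the same fixed locus and the same sheaf on it. Therefore
$$
(\Tr(K)_t)^{tC_p}\cong\big((\Tr(K)_{t/p})^{\otimes p}\big)^{tC_p},
$$
compatibly with $P\to\Id$. Since $t/p<\ve$, the map $\nu_{t/p}$ is an isomorphism by (B2).
\end{proof}

\section{Families of balls}\label{families}

\subsection{Quantizing embeddings}

We use the theorem of \cite{GKS} in the following form. Let $\Phi_y$, $y\in Y$, be the time-one maps of a smooth family of compactly supported Hamiltonian isotopies of $V$. Let $h_y(v)\in T_y^*Y$ be the Hamiltonian of the family $\Phi_y$, evaluated at $\Phi_y(v)$. There is a family of invertible kernels $K_y$ whose action on $\cT(Y\times E\times X)$ moves $\muS$ by
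\begin{equation}\label{gks}
(y,\xi,v,\zeta)\mapsto(y,\ \xi-h_y(v),\ \Phi_y(v),\ \zeta).
\end{equation}
In particular, $K_yPK_y^{-1}$ is the projector $P_{\Phi_y(B_r)}$ of the open set $\Phi_y(B_r)$.

Let $\Emb_r$ be the space of $S^1$-equivariant embeddings $\ovB_r\times S^1\to V\times S^1$ which preserve the standard contact form; here $S^1=\bR/\bZ$. Translation, dilation and polar decomposition retract this space onto $G$. So its fundamental group is $\Pi=\bZ\times\bZ$, and its universal cover is homotopy equivalent to $SU(N)$, hence $2$-connected. Points of the universal cover are called \emph{graded} embeddings. The base point is the inclusion.

\begin{Proposition}\label{embeddings}
To a graded embedding $\phi$ one can attach a functor $\phi_!:\cT_r\to\cT(E)$, naturally in smooth families, with the following properties.

1) Locally in the parameters, $\phi_!=Kj$, where $K$ quantizes an extension of $\phi$ to $V$. So $\phi_!$ is fully faithful and adjointable, and $\phi_!\phi_!^R=P_{\phi(B_r)}$.

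2) For composable embeddings there are coherently associative isomorphisms $\psi_!\phi_!\cong(\psi\phi)_!$.

3) The group $\Pi$ acts by tensoring with the objects $T_a\one[2b]$, $a,b\in\bZ$, compatibly with 2).
\end{Proposition}

\begin{proof}
1) A smooth family $\phi_y$ in $\Emb_r$ extends, locally on $Y$, to a family $\Phi_y$ as above. On $\ovB_r$ the Hamiltonian $h_y$ depends only on $\phi$. Call a family of kernels \emph{horizontal} if its $\muS$ lies in
$$
\{(y,-h_y(v),\phi_y(v))\mid v\in\ovB_r\}\times T^*E .
$$
By (\ref{gks}) and Lemma \ref{constant}, the horizontal families over a small ball in $Y$ are obtained by applying $K$ to constant families. So the categories of kernels with $\muS\subset\phi(\ovB_r)\times T^*E$ form a local system on $\Emb_r$. By Lemma \ref{oneball}, the space of automorphisms of $P$ is the discrete group $k^\times$. As the universal cover is $2$-connected, $P$ extends uniquely from the base point to a horizontal family on it. This family is $\phi_!$.

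2) Both $\psi_!\phi_!$ and $(\psi\phi)_!$ are horizontal, and they coincide when $\psi$ is the base point. Since $\psi$ ranges over a simply connected space, this identification extends uniquely. The failure of associativity is a locally constant function with values in $k^\times$. It equals $1$ when the outer embedding is the base point, hence everywhere. There are no higher conditions, because the spaces of automorphisms are discrete.

3) The group $\Pi$ is generated by the time-one flow of a constant Hamiltonian and by a full turn of one coordinate plane. The first acts by $T_{\pm1}$. The second is the fourth power of a Fourier transform in one variable and acts by $[\pm2]$; see \cite{Chiu}. Part 2) gives an isomorphism which commutes an element of $\Pi$ past $\phi_!$. It agrees with the one given by $\cT$-linearity when $\phi$ is the base point, hence always.
\end{proof}

After base change to $\cV$, the action of $\Pi$ is trivialized. So ungraded embeddings act, coherently, on the categories $\cV_r=\cT_r\otimes_\cT\cV$. The subcategories $\cT_r$ generate $\cT(E)$, since an object right orthogonal to all of them has empty $\muS$. Therefore $G$ also acts on $\cV_\infty=\cT(E)\otimes_\cT\cV$. We keep the letters $\ell$ and $W$ for the images of these objects in $\cV$.

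\begin{Lemma}\label{section}
Let $G$ act on traces through its action on $\cV_r\subset\cV_\infty$, and let $S^1$ act by rotation. Then $G\times S^1$ acts trivially on $\ell=\ba[-N]$, and $\nu\otimes\Lambda_\ve$ has a $G\times S^1$-equivariant section $\sigma$.
\end{Lemma}

\begin{proof}
By (\ref{complete}) and (\ref{jump}), $\End_\cV(\ba)$ has homotopy only in even degrees. So $B\Aut(\ba)$ has homotopy only in odd degrees, whereas $B(G\times S^1)$ has only even cells. This proves the first claim.

Over $\cT$, the group $G$ acts on the pair $\cT_r\subset\cT(E)$ projectively, by Proposition \ref{embeddings}. That is, it defines a family of pairs of categories over $BG$, up to tensoring both with a common invertible $\cT$-module. Such a tensoring multiplies both Hochschild homologies by the same invertible object, which cancels in $W$. Hence the action of $G\times S^1$ on $\nu:W\to\one$ is already defined over $\cT$. There the space of sections of $\nu\otimes\Lambda_\ve$ is contractible, by Lemma \ref{oneball}. So it has a homotopy fixed point.
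\end{proof}

\subsection{Averaging the projector}

Let $\psi_w$, $w\in V$, be a smooth family of symplectic embeddings of a fixed ball around $0$ into $V$. Assume that $\psi_w(0)=w$, and that $\psi_w(v)=w+v$ for large $w$. Put
$$
Z=\int_{w\in V}P_{\psi_w(B_r)} .
$$
The counits of the projectors give a map $Z\to\Id$. The next lemma and its use of the injectivity of $h_w$ follow the idea of mobile families in \cite{Tam}.

\begin{Lemma}\label{averaging}
For small $r$ there is a canonical isomorphism $Z\cong W\otimes\Id$, under which $Z\to\Id$ becomes $\nu$. The same holds, uniformly in $r$, for a bundle of such data with structure group $G$ over a compact base.
\end{Lemma}

\begin{proof}
Let $h_w(v)\in T^*_wV$ be the Hamiltonian of the family. Since $\psi_w(0)=w$, the differential of $h_w$ at $v=0$ is the pairing $(\dot v,\dot w)\mapsto\pm\omega(d\psi_w(\dot v),\dot w)$, which is nondegenerate. So for small $r$ there is a constant $\kappa$ such that
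\begin{equation}\label{mobile}
|\psi_w(v)-\psi_w(v')|\leq\kappa\,|h_w(v)-h_w(v')|\qquad\text{for all }w\in V,\ v,v'\in\ovB_r .
\end{equation}
The constant is uniform because the family consists of translations outside a compact set.

By (B1) and (\ref{gks}), the family $P_{\psi_w(B_r)}$ has its $\muS$ in the set of points
$$
\big(w,\ h_w(v')-h_w(v),\ \psi_w(v),\ \psi_w(v')^a\big),\qquad v,v'\in\ovB_r,
$$
where the superscript $a$ reverses the momentum. By (M2) and (\ref{mobile}), $\muS(Z)$ lies in the conormal bundle of the diagonal of $E\times E$. So $Z$ is supported on the diagonal, and it is constant along the diagonal by Lemma \ref{constant}. In other words, the unit $Z\to\tr(Z)\otimes\Id$ is an isomorphism.

Traces are invariant under conjugation. So the arrow $\tr(P_{\psi_w(B_r)})\to\one$ is locally constant in $w$, and is therefore pulled back from $w=0$. Its integral over $V$ is $\nu:W\to\one$. All the maps used are canonical, and isomorphisms can be checked on stalks. This gives the last claim.
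\end{proof}

\section{The classical algebra}\label{classical}

\subsection{Geometric setting}

Moser's argument with parameters gives a $G$-equivariant family, indexed by $F$, of Darboux embeddings of a fixed closed ball $\ovB_{R_0}$ into $M$, each with a lift to $L$. We write $I_x$ for the resulting chart from a ball in $T_xM$, with $I_x(0)=x$, and $B_r(x)$ for $I_x(B_r)$. Fix $\rho$ such that $\ovB_{2\rho}(y)\subset B_{R_0}(x)$ whenever $y\in\ovB_{2\rho}(x)$.

For $w\in T_xM$ with $|w|\leq2\rho$, put $y=I_x(w)$ and identify $T_yM$ with $T_xM$ by unitary parallel transport along the image of the segment $[0,w]$. Let $\psi^0_{x,w}=I_x^{-1}I_y$. Let $\chi(w)$ be $w$ times a radial cut-off function which equals $1$ for $|w|\leq\rho$ and $0$ for $|w|\geq2\rho$. Then
$$
\psi_{x,w}=\psi^0_{x,\chi(w)}+w-\chi(w)
$$
satisfies the hypotheses of Lemma \ref{averaging}. For $|w|\leq\rho$, the set $\psi_{x,w}(B_r)$ is the ball $B_r(y)$ seen in the chart at $x$.

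Fix a neighbourhood $U=\{d(x,y)<\delta\}$ of the diagonal in $M\times M$, with $\delta$ much smaller than $\rho$ and the injectivity radius. Both projections $U\to M$ have contractible fibres. We take $r$ much smaller than $\delta$, and so small that Lemma \ref{averaging} applies. These conditions hold for all $r$ below some $r_0>0$.

\subsection{The transition kernel}

Let $\cB=\cB_r=(\Sh(F)\otimes\cV_r)^G$. This is the category of sections of a bundle of categories on $M$ with fibre $\cV_r$. It is dualizable over $\Sh(M)\otimes\cV$, and hence over $\cV$. Its $\cV$-linear endofunctors are given by kernels $K(x,y)$ on $M\times M$. We write formulas pointwise, but they are always meant in families.

By Proposition \ref{embeddings}, a ball $B_r(y)$ contained in a chart gives a fully faithful functor $j_y$ into the category of that chart. Put $P_y=j_yj_y^R$. By (B1), $j_x^Rj_y=0$ when $\ovB_r(x)\cap\ovB_r(y)=\emptyset$. Expressions such as $j_x^Rj_y$ and $j_x^RP_yj_z$ do not change when the chart is replaced with a larger one, again by Proposition \ref{embeddings}. Every computation below involves a chain of at most five consecutively meeting balls, so it can be made in the chart at any of their centres.

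Define
$$
A(x,y)=j_x^Rj_y[2N]
$$
on $U$, and extend it by zero. The counits $P_y\to\Id$ and integration over $y$ give a product
$$
\mu:\ (AA)(x,z)=\int_yj_x^RP_yj_z[2N]\longrightarrow j_x^Rj_z[2N].
$$
Let $\Delta$ be the diagonal of $M$. The Gysin map $\Id=\Delta^{-1}A[-2N]\to\Delta^!A$ gives $\eta:\Id_\cB\to A$.

The triple $(A,\mu,\eta)$ is a homotopy algebra. Indeed, both ways of multiplying three factors apply the two counits to $j_x^RP_yP_{y'}j_z$ and integrate. The unit axioms hold because the Gysin map of a point, followed by integration, is the identity.

We record two more properties of $A$.

\begin{Lemma}\label{torsion}
Suppose $M$ is covered by $l$ open sets over which $F$ is trivial. Then $\tau_{l\ve}$ vanishes on $\Id_\cB$, and hence on $A$.
\end{Lemma}

\begin{proof}
The functor $\Id_\cB$ has a filtration with $l$ quotients of the form $k_Y\boxtimes P$, where $Y$ is a locally closed subset of one of the open sets. By Lemma \ref{oneball}, $\tau_\ve$ vanishes on each quotient.
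\end{proof}

\begin{Lemma}\label{gysin}
The Gysin map $\Delta^{-1}[-2N]\to\Delta^!$ of functors $\Sh(M)\otimes\cB\to\cB$ is an isomorphism on every object of the form $(1\otimes A)\cF$.
\end{Lemma}

\begin{proof}
This object is $(x',x)\mapsto\int_yj_x^Rj_y\cF(x',y)$, and we restrict it to $x=x'$. The integral is a proper direct image, so it commutes with both restrictions. The question is then local in $(x,y)$, and we may write $j_x^Rj_y=j^RK_{xy}j$ with $K_{xy}$ invertible. The functor $j^RK_{xy}$ and its left adjoint are linear over sheaves on the base, so it too commutes with both restrictions. We are left with $j\cF(x',y)$, which does not depend on $x$. For such an object the Gysin map is an isomorphism.
\end{proof}

\subsection{Separability}

\begin{Proposition}\label{Aseparable}
The homotopy algebra $A\otimes\Lambda_\ve$ satisfies the hypothesis of Lemma \ref{separable}.
\end{Proposition}

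\begin{proof}
Tensor everything with $\Lambda_\ve$. Let $Z_x$ be the average of the family $\psi_{x,w}$. Lemmas \ref{section} and \ref{averaging} give a section $\sigma_x:\Id\to Z_x$ of $Z_x\to\Id$, defined over all of $M$. For $(x,z)\in U$, only balls that meet $\ovB_r(z)$ contribute to $Z_xj_z$. So we get a map
\begin{equation}\label{insertion}
\sigma_xj_z:\ j_z\longrightarrow Z_xj_z=\int_yP_yj_z .
\end{equation}
Put $s=j_x^R\sigma_xj_z:A\to AA$. Then $\mu s=\Id$. The map $s$ is a map of right modules, since $j_x^R\sigma_x$ does not involve $z$.

Now read (\ref{insertion}) in the chart at $z$. Its source and target are pulled back along $(x,z)\mapsto z$. By homotopy invariance, it is homotopic to its value $\sigma_zj_z$ on the diagonal. Thus $s\simeq j_x^R\sigma_zj_z$. This is a map of left modules, since $\sigma_zj_z$ does not involve $x$.
\end{proof}

Lemma \ref{separable} now proves part 1) of Theorem \ref{main}, for every $r<r_0$. We denote the resulting algebra by $A_0$ and its category of modules by $\cC_0$.

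\section{Hochschild complexes}\label{hoch}

From now on $k=\bQ$ and $1/\ve$ is an integer. Using the trivialization of $\ell$ from Lemma \ref{section}, put
$$
Q=\int_x\Tr(P_x)=\int_MW[-N],\qquad Q_0=\int_M\ell=C_*(M)\otimes\ba[-N].
$$
The circle acts on $Q$ through its action on $W$, and it acts trivially on $Q_0$. Integration gives equivariant maps $\nu:Q\to Q_0$ and $\sigma:Q_0\otimes\Lambda_\ve\to Q\otimes\Lambda_\ve$ with $\nu\sigma=\Id$. Note that $Q=\Tr(A)$.

\subsection{The classical level}

\begin{Proposition}\label{HHzero}
There is an isomorphism $\HH(\cC_0)\cong Q_0\otimes\Lambda_\ve$ under which the map $\lambda:Q\otimes\Lambda_\ve\to\HH(\cC_0)$ becomes $\nu$.
\end{Proposition}

\begin{proof}
Tensor everything with $\Lambda_\ve$. Both $\lambda$ and $\nu$ have sections, so it is enough to show that each factors through the other. We have $\Tr(AA)=\int_U\Tr(P_xP_y)$. The face $d_0$ applies the counit of $P_y$ and integrates over $y$. The face $d_1$ does the same with $x$.

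1) The inclusion of $B_r(x)$ into the chart at $y$ induces a map $\Tr(P_x)\to\ba[-N]$ over $U$. By homotopy invariance it agrees with the map for $y=x$, which is $\nu$. So both $\nu d_0$ and $\nu d_1$ can be computed in the chart at $y$. Each is the integral over $U$ of $\Tr(P_xP_y)\to\Tr(\Id)$, followed by the map $C_*(U)\to C_*(M)$ of one of the two projections. The projections are homotopic, so $\nu d_0=\nu d_1$. By Lemma \ref{separable}, $\nu$ factors through $\lambda$.

2) The face $d_1$ factors through $\int_U\Tr(P_y)$. This object equals $\int_x\Tr(Z_x)$, because the trace of $P_{\psi_{x,w}(B_r)}$ is constant in $w$ and the fibres of $U$ are contractible. The two composites
$$
\Tr(P_x)\xrightarrow{\sigma_x}\Tr(P_xZ_x)\to\Tr(Z_x),\qquad
\Tr(P_x)\to\Tr(\Id)\xrightarrow{\sigma_x}\Tr(Z_x)
$$
agree. So $d_1\Tr(s)$ factors through $\nu$. Hence so does $\lambda=\lambda d_0\Tr(s)=\lambda d_1\Tr(s)$.
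\end{proof}

\subsection{The balls as a family of functors}

For the rest of this section fix $n\geq1$, and put $a=n\ve$ and $R=\Lambda_a$. \emph{Suppose that $A\otimes R$ is given an algebra structure with classical reduction $A_0$.} Let $\cC$ be its category of modules. Define a functor, linear over $\Sh(M)\otimes\cV\otimes R$, by
$$
\widetilde C=(1\otimes C)\Delta_*[-2N]:\ \cB\otimes R\longrightarrow\Sh(M)\otimes\cC .
$$
It is a family of functors $C_x$ from the categories of the balls to $\cC$, and $C=\int_M\widetilde C$.

\begin{Lemma}\label{family}
1) The functor $\widetilde C$ is adjointable.

2) Let $n=1$. Then $\widetilde C$ is fully faithful, and the map $Q\otimes\Lambda_\ve\to\HH(\cC_0)$ obtained by integrating $\HH(\widetilde C)$ is $\lambda$. In particular, $\lambda$ is equivariant for the circle.
\end{Lemma}

\begin{proof}
1) The right adjoint is $\Delta^!(1\otimes D)[2N]$. The functor $\Delta^{-1}(1\otimes D)$ is linear and preserves colimits. So it suffices to show that the Gysin map is an isomorphism on $(1\otimes D)Y$ for every $Y\in\Sh(M)\otimes\cC$. Such a $Y$ is a finite extension of translates of $Y\otimes_R\Lambda_\ve$. The latter is an $A_0$-module, so by Lemma \ref{separable} it is a retract of a free $A_0$-module. For a free module, apply Lemma \ref{gysin}.

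2) Write the right adjoint as a family $D_x$. The unit $\Id\to D_xC_x$ is induced by $\eta$, so it is the Gysin isomorphism of Lemma \ref{gysin}. By (\ref{HHf}), $\HH(\widetilde C)$ is then the map $\Tr(P_x)=\Tr(C_xD_x)\to\HH(\cC_0)$ given by the counit. Since $C=\int_M\widetilde C$, we have $CD=\int_xC_xD_x$, and the counit of $CD$ is the integral of these counits.
\end{proof}

\begin{Corollary}\label{faithful}
Let $z:\Id\to T_c\Id[i]$ be a natural transformation of endofunctors of $\cC_0$. If $\Tr(z)=0$, then $z=0$.
\end{Corollary}

\begin{proof}
Since $\widetilde C$ is fully faithful, $z\widetilde C=\widetilde Cz'$ for a family of maps $z':P_x\to T_cP_x[i]\otimes\Lambda_\ve$. Then $\lambda\circ\int\Tr(z')=\Tr(z)\circ\lambda=0$. By Proposition \ref{HHzero}, $\nu\circ\int\Tr(z')=0$. Compose with $C_*(M)\to k$ and use the adjunction for $\int_M$. We find that $\nu\circ\tr(z')$ vanishes as a map of sheaves on $M$. By Lemma \ref{oneball}, $z'=0$. Hence $z$ vanishes on $C$, on $CD$, and on its retract $\Id$.
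\end{proof}

\subsection{Vanishing of the obstruction}\label{obstruction}

Let $J=q^a\Lambda/q^{2a}\Lambda$, a free $R$-module of rank one. The cotangent complex of $R$ over $\Lambda$ is $J[1]$. The universal derivation is a map $d:R\to R\oplus J[1]$ to a trivial square-zero extension, and it classifies the extension $\Lambda_{2a}\to R$. Put
$$
S=R\oplus J[2].
$$
Since $R\oplus J[1]=R\times_SR$, we may view $d$ as a \emph{loop} of ring maps $R\to S$, based at the inclusion and trivialized after projection to $R$.

This loop defines a map from $S^1\otimes R=\HH(R/\Lambda)$ to $S$. As $d$ is universal, the map identifies $S$ with the truncation of $\HH(R/\Lambda)$ to homological degrees at most $2$. So the circle acts on $S$, and the loop is equivariant. As an equivariant module over itself, $S$ has a filtration with $2n$ quotients: $n$ translates of $\Lambda_\ve[2]$ from $J[2]$, and $n$ translates of $\Lambda_\ve$ from $R$.

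Base change of $\cC$ along the loop is a local system of categories on the circle, with fibre $\cC\otimes_RS$. Let $\Theta$ be its monodromy. We have $\Theta\otimes_SR=\Id_\cC$. In Section \ref{lifting}, $\Theta$ will appear as the obstruction to lifting.

\begin{Proposition}\label{vanishing}
The isomorphism $\Theta\otimes_SR=\Id$ lifts to an isomorphism $\Theta\cong\Id$. Moreover, $\HH(\cC)\cong Q_0\otimes R$ as an $R$-module with circle action.
\end{Proposition}

\begin{proof}
View $\Theta$ as an $S$-module in $\End_R(\cC)$. Tensoring it with $J[2]\to S\to R$ gives a triangle
$$
\Id\otimes_RJ[2]\longrightarrow\Theta\longrightarrow\Id\xrightarrow{\ o\ }\Id\otimes_RJ[3].
$$
For the first claim it suffices to show that $o=0$. Indeed, a section $\Id\to\Theta$ extends to an $S$-linear map $\Id\otimes_RS\to\Theta$. This map is invertible after $\otimes_SR$, hence invertible.

Put $X=\Tr(\Theta)$ and $H=\HH(\cC)$. By Section \ref{traces}, $X$ is an equivariant $S$-module, with $X\otimes_SR=H$ and $X\otimes_S\Lambda_\ve=\HH(\cC_0)$. The category $\cB\otimes R$ is defined over $\Lambda$, so its base change along the loop is constant. Therefore the adjointable functor $\widetilde C$ induces, after integration over $M$, an equivariant $S$-linear map
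\begin{equation}\label{period}
Q\otimes S\longrightarrow X .
\end{equation}
Its reduction to $\Lambda_\ve$ is $\lambda$, by Lemma \ref{family}.

For $Y\in\cV$ put
$$
\langle Y\rangle=\bigoplus_{0\leq i<1/\ve}\Hom_\cT(T_{i\ve}\one,Y).
$$
This is a complex over the graded field $\bF=\bigoplus_b\bQ[2b]$. We have $\langle T_\ve Y\rangle\cong\langle Y\rangle$, and $\langle\ba\otimes\Lambda_\ve\rangle=\bF$ by (\ref{jump}). Let $\dim Y$ be the dimension of $\pi_*\langle Y\rangle$ over $\bF$. If the circle acts on $Y$, let $\rk Y$ be the dimension of the Tate cohomology $\pi_*\langle Y\rangle^{hS^1}[u^{-1}]$ over the graded field $\bF((u))$. By the Tate spectral sequence, $\rk Y\leq\dim Y$ when the latter is finite, and equality means that the sequence degenerates. Call an equivariant map a \emph{Tate isomorphism} if its cone has rank zero. Let $\beta$ be the sum of the Betti numbers of $M$.

\smallskip
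1) \emph{The maps $\nu\otimes\Lambda_\ve$ and $\lambda$ are Tate isomorphisms.} By (\ref{jump}),
$$
\langle W^+\otimes\ba\otimes\Lambda_\ve\rangle=\bigoplus_{i\geq1}L_i\otimes\bF .
$$
By Lemma \ref{nilpotent} this is killed by $u^{2N}$, so its Tate cohomology vanishes. A cell decomposition of $M$ presents the fibre of $Q\otimes\Lambda_\ve\to Q_0\otimes\Lambda_\ve$ as a finite extension of shifts of $W^+\otimes\ba\otimes\Lambda_\ve$. So $\nu\otimes\Lambda_\ve$ is a Tate isomorphism, and so is its section $\sigma$. The equivariant map $\lambda\sigma$ is an isomorphism by Proposition \ref{HHzero}. Hence $\lambda$ is a Tate isomorphism.

\smallskip
2) \emph{The count.} By 1) and the filtration of $S$, both (\ref{period}) and $Q\otimes S\to Q_0\otimes S$ are Tate isomorphisms. The complex $\langle\ba\otimes S\rangle$ has dimension $2n$ and only even homotopy, so its rank is $2n$. Thus $\rk X=2n\beta$. On the other hand, $X$ has a filtration whose $2n$ quotients are translates and shifts of $\HH(\cC_0)$, each of dimension $\beta$. Therefore
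$$
2n\beta=\rk X\leq\dim X\leq2n\beta .
$$
So all the connecting maps of this filtration vanish on $\pi_*\langle-\rangle$. In particular, this holds for the connecting map $\Tr(o):H\to H\otimes_RJ[3]$.

\smallskip
3) \emph{The module $H$ is free, and $\Tr(o)=0$.} The same count with $R$ in place of $S$ gives $\rk H=\dim H=n\beta$. So the standard basis of $\HH(\cC_0)=Q_0\otimes\Lambda_\ve$ lifts to $\pi_*\langle H\rangle$, and then to the homotopy fixed points. The lifts define an equivariant map $Q_0\otimes R\to H$. It is invertible modulo $q^\ve$, hence invertible. This proves the second claim of the Proposition. The $R$-linear map $\Tr(o)$ vanishes on a basis by 2), so it is zero.

\smallskip
4) \emph{The class $o$ vanishes.} Put $J_i=q^{i\ve}J$, so that $J_0=J$ and $J_n=0$. Suppose that $o$ comes from a map $o_i:\Id\to\Id\otimes_RJ_i[3]$. The map $\pi_*\langle\ba\otimes J_i\rangle\to\pi_*\langle\ba\otimes J\rangle$ is injective and $H$ is free, so $\Tr(o_i)=0$. The image of $o_i$ with coefficients in $J_i/J_{i+1}$ is a natural transformation on $\cC_0$ with zero trace. It vanishes by Corollary \ref{faithful}. So $o_i$ comes from a map $o_{i+1}$. By induction, $o=0$.
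\end{proof}

\section{Lifting}\label{lifting}

Put $c=l\ve$, where $l$ is as in Lemma \ref{torsion}. The number $l$ does not depend on $r$.

For a connective commutative graded $\Lambda$-algebra $R'$, let $\Alg(R')$ be the space of $R'$-linear algebra structures on the object $A\otimes R'$. The complexes $\Hom(A^m,A\otimes R')$ are exact in $R'$. So $\Alg$ preserves pull-backs of rings. By (\ref{complete}) we also have $\Alg(\Lambda)=\lim_a\Alg(\Lambda_a)$.

\subsection{One step}

\begin{Proposition}\label{step}
Let $a>2c$ be a multiple of $\ve$, and let $\alpha\in\Alg(\Lambda_a)$ have classical reduction $A_0$. Then there is a point of $\Alg(\Lambda_{2a-4c})$ which agrees with $\alpha$ modulo $q^{a-2c}$.
\end{Proposition}

\begin{proof}
We use the notation $R$, $J$, $d$, $\cC$, $\Theta$ of Section \ref{hoch}. For a connective $R$-module $I$, consider three pointed spaces of deformations over $R\oplus I$:

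--- $\mathfrak a(I)$, the deformations of $\alpha$ as an algebra structure on $A$;

--- $\mathfrak m(I)$, the deformations of $\alpha$ as a monad on $\cB$, where the underlying kernel may vary;

--- $\mathfrak c(I)$, the deformations of the category $\cC$.

There are maps $\mathfrak a(I)\to\mathfrak m(I)\to\mathfrak c(I)$, natural in $I$. The fibre of the first consists of the automorphisms of $A\otimes(R\oplus I)$ which reduce to the identity, so it is $\Map(A,A\otimes I)$. By the Barr--Beck theorem \cite[\S4.7.3]{HA}, a monad is determined by its category of modules together with the free module functor. So the fibre of the second map is a union of components of the space of deformations of the functor $C$. Its loop space is $\Map(C,C\otimes_RI)=\Map(\Id,A\otimes I)$. We obtain natural exact sequences
\begin{gather}
\pi_0\Hom(\Id,A\otimes I)\to\pi_1\mathfrak m(I)\to\pi_1\mathfrak c(I),\label{seqone}\\
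\pi_1\Hom(A,A\otimes I)\to\pi_1\mathfrak a(I)\to\pi_1\mathfrak m(I).\label{seqtwo}
\end{gather}
By Lemma \ref{torsion}, the map $\tau_c:I\to T_cI$ induces zero on both left-hand terms.

Base change of $\alpha$ along the loop $d$ is an element $\theta\in\pi_1\mathfrak a(J[2])$. Its image in $\pi_1\mathfrak c(J[2])$ is the class of $\Theta$, which is trivial by Proposition \ref{vanishing}. By (\ref{seqone}), $\tau_c\theta$ is trivial in $\pi_1\mathfrak m(T_cJ[2])$. By (\ref{seqtwo}), $\tau_{2c}\theta$ is trivial in $\pi_1\mathfrak a(J'[2])$, where
$$
J'=T_{2c}J=q^{a-2c}\Lambda/q^{2a-2c}\Lambda .
$$

Since $\Alg$ preserves pull-backs, $\pi_1\mathfrak a(J'[2])=\pi_0\mathfrak a(J'[1])$. Under this identification, $\tau_{2c}\theta$ is the base change of $\alpha$ along the derivation $\tau_{2c}d:R\to R\oplus J'[1]$. So this base change is the trivial deformation. Using pull-backs once more, we see that $\alpha$ lifts to
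$$
R\times_{R\oplus J'[1]}R=(\Lambda_{2a}\oplus J')/J,
$$
the square-zero extension obtained by pushing $\Lambda_{2a}$ out along $J\to J'$. The rule $(f,g)\mapsto f+g$ maps this ring to $\Lambda_{2a-4c}$. It is a ring map, because a product of two elements of $q^{a-2c}\Lambda$ vanishes there. Modulo $q^{a-2c}$ it agrees with the projection to $R$. Base change along it gives the required point.
\end{proof}

\subsection{Iterations}

We prove part 2) of Theorem \ref{main}. Put $a_i=4c+2^i\ve$, so that $a_{i+1}=2a_i-4c$.

1) To start the iteration we use larger balls. Assume that $r'=r\sqrt{4l+1}$ is less than $r_0$. Then $\pi r'^2=a_0$, so Section \ref{classical} gives an algebra $A_0'$ on $\cB_{r'}\otimes\Lambda_{a_0}$. Let $\iota:\cB_r\to\cB_{r'}$ be the inclusion. Then $\iota^RA_0'\iota$ is an algebra, and by the defining formulas its homotopy algebra is $A\otimes\Lambda_{a_0}$. This gives $\alpha_0\in\Alg(\Lambda_{a_0})$. Its classical reduction is $A_0$, by uniqueness.

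2) Proposition \ref{step} gives points $\alpha_i\in\Alg(\Lambda_{a_i})$ such that $\alpha_{i+1}$ agrees with $\alpha_i$ modulo $q^{a_i-2c}$. Their reductions modulo $q^{a_i-2c}$ form a compatible sequence. Since $a_i\to\infty$, they define a point of $\Alg(\Lambda)$, that is, an algebra structure on $A$ with classical reduction $A_0$.

3) The product and the unit of this algebra agree with $\mu$ and $\eta$ modulo $q^c$. By Lemma \ref{torsion}, the map $A\to A\otimes\Lambda_c$ has a left inverse. So they are homotopic to $\mu$ and $\eta$.

4) Let $\cC$ now be the category of $A$-modules in $\cB$. By Proposition \ref{vanishing}, $\HH(\cC)\otimes\Lambda_{n\ve}$ is a free module with trivial circle action for every $n$. So an equivariant map from $\HH(\cC)$ to a shift of $\ba\otimes\Lambda_{(n-1)\ve}$ lifts to the same shift of $\ba\otimes\Lambda_{n\ve}$. By (\ref{complete}), every cyclically invariant trace on $A_0$ lifts to $A$. \qed

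\subsection{The microlocal category}\label{building}

The microlocal category of $M$ is $\cC$. It is $\cV$-linear, and $\cC\otimes\Lambda_\ve=\cC_0$.

Let $p:F\to M$ be the projection. The functor $p^{-1}:\cB\to\Sh(F)\otimes\cV_r$ is conservative and preserves colimits. Its left adjoint is the integration $\int_{F/M}$ along the fibres. So
$$
A_F=p^{-1}\circ A\circ\textstyle\int_{F/M}
$$
is an algebra of $\cV$-linear kernels on $F\times E$. Its kernel is $j_f^Rj_{f'}[\dim F]$, and its classical reduction is the pull-back of $A_0$. By the Barr--Beck theorem, its category of modules is $\cC$. This proves part 3) and finishes the proof of Theorem \ref{main}.

\begin{Corollary}\label{metrics}
For each compatible metric $g$ there is a number $r(g)>0$ with the following property. Take the original family of balls together with the families of all metrics $g$ and all radii below $r(g)$. The transition kernels between all these balls form a single algebra, whose category of modules is $\cC$.
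\end{Corollary}

\begin{proof}
Choose $r(g)$ so that, for every $x$, the closed ball of this radius around $x$ in the family of $g$ lies in $B_r(x)$. For each family $i$, Proposition \ref{embeddings} gives an adjointable functor $\phi_i$ from its category to $\cB$. Together they give an adjointable functor $\phi$ from the direct sum of these categories to $\cB$. Its right adjoint is conservative, since the original family is included. So $\phi^RA\phi$ is an algebra whose category of modules is $\cC$. Its components $\phi_i^RA\phi_{i'}$ are the transition kernels.
\end{proof}

\end{document}
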